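\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\title{Semi-degenerate superintegrable systems and their Killing scales}
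\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 70H06; Secondary 53C18, 53B05, 70H33}

\begin{abstract}
We give the local classification, in every dimension $n\ge3$, of the second-order maximally superintegrable systems on Riemannian manifolds whose Killing tensors have exactly an $(n+1)$-parameter family of common Killing scales. These are the semi-degenerate systems. They include the generalised Kepler--Coulomb system, and their classification was open even in dimension three. No curvature assumption is made. We show that every such system has a distinguished scale in which it is a multiply warped product of space forms, with metric and potentials given explicitly by Frobenius algebras. Consequently there are finitely many St\"ackel classes in each dimension. They are all conformally flat if and only if $n=3$, and each extends to an $(n+2)$-parameter family that is superintegrable with integrals of order at most four.
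\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\geq3$, and let $K$ be a Killing tensor of rank two, so that $\nabla_{(a}K_{bc)}=0$. The Hamiltonian $\frac12|p|^2+V$ has, locally, a first integral $F_K=\frac12K(p,p)+V_K$ precisely when the Bertrand--Darboux equation
\begin{equation}\label{BD}
\d(K\,\d V)=0
\end{equation}
holds, and then $\d V_K=K\d V$. Gover, Kress and Leistner \cite{GKL} studied this equation as a problem of conformal geometry. For $V>0$ it says that $Vg$ is a {\em Killing scale} for the trace-free part of $K$, meaning that this conformal Killing tensor is the trace-free part of a Killing tensor of $Vg$. Tractor criteria for a given metric to be a Killing scale are found in \cite{GKL,GGL}.

A main motivation for that work is superintegrability, where many tensors have to share their Killing scales. Let $\cK$ be a vector space of Killing tensors containing $g$, and let $\cV$ be the space of local solutions of \eqref{BD} common to all $K\in\cK$. The system is {\em (second-order maximally) superintegrable} if, for some $V\in\cV$, there are $2n-1$ functionally independent integrals among the $F_K$. For irreducible $\cK$ one has $\dim\cV\le n+2$. The systems attaining this bound are called {\em non-degenerate}, and a structure theory for them is developed in \cite{KSV1,KSV2}. A superintegrable system is {\em semi-degenerate} if $\dim\cV=n+1$ and the differentials of the potentials span $T^*M$. (The last condition is automatic for irreducible systems \cite{NV}.) The basic example is the generalised Kepler--Coulomb potential on $\rr^n$,
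\begin{equation}\label{KC}
V=b_0+\frac{b_1}{y_1^2}+\dots+\frac{b_{n-1}}{y_{n-1}^2}+\frac{b_n}{|y|}.
\end{equation}
If $V_0\in\cV$ is positive, then $(V_0g,V_0^{-1}\cV)$ is again semi-degenerate. This change of Killing scale is the St\"ackel transform \cite{BKM}.

Semi-degenerate systems appear in the work of Evans \cite{Evans}. On conformally flat $3$-manifolds they were studied by Kalnins, Kress and Miller \cite{KKM}. Verrier and Evans \cite{VE} found that the missing term $y_3^{-2}$ can be added to \eqref{KC} if one allows a quartic integral; see \cite{BH} for general $n$. Escobar-Ruiz and Miller \cite{EM} obtained many three-dimensional examples, together with quartic extensions, by contraction. Their paper leaves two problems open.

\medskip
\noindent{\em Question 1:} What are the semi-degenerate systems?

\smallskip
\noindent{\em Question 2:} Which of them extend to $(n+2)$-parameter families that are superintegrable with integrals of order four?
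\medskip

In general dimension, Nugent and Vollmer \cite{NV} showed that semi-degeneracy is detected by the torsion of a natural connection. Goodwin, Gover and Kress \cite{GGK} classified superintegrable potentials in certain families built from two conformally related Einstein metrics. Here we answer both questions in Riemannian signature, for all $n$.

To state the answer, we call $(A,\theta)$ a {\em Lorentzian Frobenius algebra} if $A$ is a real commutative associative unital algebra of dimension $d+2\ge3$, and $\theta$ is a linear form for which $\theta(ab)$ has signature $(d+1,1)$. There is a short list of these algebras, given in Section~\ref{conseq-sec}. A character $\chi:A\to\rr$ can be written as $\chi(a)=\theta(\sigma_\chi a)$, and we put $\|\chi\|^2=\chi(\sigma_\chi)$. The manifold
\[
M(A,\chi)=\{x\in A \text{ invertible}\mid \theta(x^2)=0,\ \chi(x)=1\},
\]
with the metric $\theta(\d x^2)$, is Riemannian of dimension $d$ and of constant curvature $-\|\chi\|^2$.

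Take Lorentzian Frobenius algebras $(A_j,\theta_j)$ of dimensions $d_j+2$, for $0\le j\le N$. Take distinct characters $\chi_0,\dots,\chi_N$ of $A_0$ and, for $j\geq1$, a character $\psi_j$ of $A_j$. We require
\begin{equation}\label{data}
N\ge1,\qquad d_0+N\ge3,\qquad \|\chi_j\|^2+\|\psi_j\|^2=0\quad(j\ge1).
\end{equation}
Put $(M_0,g_0)=M(A_0,\chi_0)$, $(M_j,g_j)=M(A_j,\psi_j)$ and $f_j=\chi_j(x_0)$. On $M_0\times\dots\times M_N$, which has dimension $n=\sum d_j$, define
\begin{equation}\label{model}
g=g_0+4\sum_{j=1}^Nf_j^2g_j,\qquad
V=\theta_0(a_0x_0^{-2})+\sum_{j=1}^N\frac{\theta_j(a_jx_j^{-2})}{f_j^2},
\end{equation}
where the parameters $a_j\in A_j$ satisfy
\begin{equation}\label{param}
\chi_j(a_0)=\psi_j(a_j)\quad(j\ge1),\qquad\qquad\chi_0(a_0)=0 .
\end{equation}
We refer to $g$, with this space $\cV$ of potentials, as a {\em model}.

\begin{theorem}\label{theo1}
If $(g,\cV)$ is a model and $V_0\in\cV$, then $(V_0g,V_0^{-1}\cV)$ is a semi-degenerate system wherever $V_0>0$. Conversely, every semi-degenerate system on a real analytic Riemannian manifold of dimension $n\geq 3$ is of this form near each point of an open dense set.
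\end{theorem}

The following consequences are proved in Section~\ref{conseq-sec}.

\begin{corollary}\label{cor1}
In each dimension there are only finitely many semi-degenerate Riemannian systems, up to St\"ackel transform and analytic continuation. The system given by \eqref{model} has the following properties.
\begin{enumerate}[(i)]
\item The Killing tensors compatible with all its potentials form a space of dimension $\frac12d_0(d_0+1)+\frac12\sum_{j\ge1}d_j(d_j+3)$.
\item It is conformally flat if and only if each $M_j$ with $j\ge1$ and $d_j\ge2$ is flat. In that case the metric in \eqref{model} has constant curvature.
\end{enumerate}
In particular, all systems with $n=3$ are conformally flat, and for every $n\ge4$ some are not.
\end{corollary}

This contrasts with the abundant non-degenerate systems, which are always conformally flat \cite{KSV1}. A simple conformally curved example is
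\[
g=\d z^2+\d f^2+4f^2g_{S^2},\qquad V=b_0+\frac{b_4}{z^2}+\frac1{f^2}\Big(\frac{b_1}{y_1^2}+\frac{b_2}{y_2^2}+\frac{b_3}{y_3^2}\Big),\qquad y\in S^2 .
\]
The answer to Question 2 is that all systems extend.

\begin{theorem}\label{theo2}
Every system in Theorem~\ref{theo1} lies in an $(n+2)$-dimensional space of potentials, on the same manifold, whose generic member has $2n-1$ functionally independent integrals of degree at most four in the momenta. This space is obtained by omitting the condition $\chi_0(a_0)=0$ from \eqref{param}.
\end{theorem}

Section~\ref{structure-sec} sets up the structure equations, and Section~\ref{model-sec} treats the models. The difficulty in the converse is to find the scale \eqref{model}, which in general is not a Killing scale. The idea is to study the eigenvalues of the torsion $t(p,\cdot)$. In Section~\ref{point-sec} we show that this operator is diagonalisable modulo $p$. In Section~\ref{geod-sec} we attach a quadratic polynomial to each eigenvalue, and show that non-orthogonal eigenspaces force a common root. In Section~\ref{three-sec} we restrict to totally geodesic submanifolds of dimension three. Their twistor spaces, in the sense of Hitchin \cite{Hitchin}, turn out to be algebraic, and this forces the eigenvalues to be linear in $p$. In Section~\ref{scale-sec} we deduce that all the polynomials share one root. It is a closed $1$-form, and integrating it gives the scale.

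The results are local, and positivity of the metric is used at several points. We make no claim that the list is complete in indefinite signature, or over $\CC$.

\section{The structure equations}\label{structure-sec}

\subsection{Notation and conventions}
All data are real analytic. We work near a generic point, where all ranks and multiplicities that occur are constant, and we shrink $M$ when necessary. Vectors and covectors are identified by $g$, whose Levi-Civita connection is $\nabla$. The curvature of a connection $D$ is $R^D(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. For a $1$-form $\alpha$ and an endomorphism $\Pi$ we write $(\alpha\wedge\Pi)(X,Y)=\alpha(X)\Pi Y-\alpha(Y)\Pi X$. Tensors of the form $\alpha\wedge\id$ are called {\em vectorial}.

\subsection{The structure tensor}
Let $\cV$ be an $(n+1)$-dimensional space of potentials compatible with $\cK$, which contains the constants and whose differentials span $T^*M$. As in \cite{NV}, there is a unique symmetric tensor $T$ with
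\[
\Hess V(X,Y)=3\,\d V(T(X,Y))\qquad\text{for all }V\in\cV .
\]
We define a product, its commutator, and a connection by
\begin{equation}\label{defs}
g(X\cdot Z,Y)=g(T(X,Y),Z),\quad t(X,Y)=X\cdot Y-Y\cdot X,\quad D_XY=\nabla_XY-X\cdot Y .
\end{equation}
We write $L_XY=X\cdot Y$ and $p^2=p\cdot p$. The torsion of $D$ is $-t$. The gradients $v=\nabla V$ satisfy $\nabla_Xv=3X\cdot v$, so the connection $\nabla-3L=D-2L$ is flat.

\begin{lemma}\label{Klemma}
Every $K\in\cK$ satisfies
\begin{gather}
K(t(X,Y),Z)+K(t(Y,Z),X)+K(t(Z,X),Y)=0,\label{cyclic}\\
(D_XK)(p,p)=2K(p^2,X).\label{DK}
\end{gather}
The system is superintegrable if and only if the map $K\mapsto(Kp,Kq)$ has rank $2n-1$ for generic $p,q\in T_xM$. Equivalently, for generic $p,q$,
\begin{equation}\label{S}
K(p,X)+K(q,Y)=0\ \text{ for all }K\in\cK\quad\Longrightarrow\quad(X,Y)\in\rr\,(q,-p).
\end{equation}
\end{lemma}
\begin{proof}
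Since $v$ is arbitrary at a point, \eqref{BD} reads
\[
(\nabla_XK)(Y,Z)-(\nabla_YK)(X,Z)=3K(Y\cdot Z,X)-3K(X\cdot Z,Y).
\]
The cyclic sum of this is \eqref{cyclic}. Putting $Y=Z=p$ and using the Killing equation gives $(\nabla_XK)(p,p)=2K(p^2,X)-2K(X\cdot p,p)$, which is \eqref{DK}. Hence the vertical and horizontal derivatives of $F_K$ in the direction $X$ are $K(p,X)$ and $K(q,X)-K(p,X\cdot p)$, where $q=p^2+v$. So the $\d F_K$ have the same rank as $K\mapsto(Kp,Kq)$.
\end{proof}

From now on we assume \eqref{S}. The next result is due to Nugent and Vollmer \cite{NV}; we include a short proof.

\begin{lemma}\label{NVlemma}
There is a potential $V'\notin\cV$ compatible with $\cK$ if and only if $t$ is vectorial.
\end{lemma}
\begin{proof}
For $v'=\nabla V'$, equation \eqref{BD} says that $(D-2L)v'$ is self-adjoint for every $K$. By \eqref{S} this means that $(D-2L)v'=s\,\id$ for a function $s$, and $s\not\equiv0$ if $V'\notin\cV$. Conversely, any solution $v'$ of this equation is a gradient. A solution exists if and only if $sw$ is closed for every $(D-2L)$-parallel $1$-form $w$. As $\d w=-3w\circ t$, the condition is $3st=\d s\wedge\id$, which forces $t$ to be vectorial. If $t=\alpha\wedge\id$, then $\d^2w=0$ gives $\d\alpha=0$, since $n\geq3$. So we can solve $\d s=3s\alpha$.
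\end{proof}

In the following, {\em geodesic} refers to $D$. Along a geodesic with velocity $p$, a prime denotes $D_p$ and $\equiv$ denotes equality modulo $p$. We put
\[
\Lambda=\Lambda_p=t(p,\cdot),\qquad J=R^D(\cdot,p)p,\qquad u(X,Y,Z)=(D_XL)_YZ .
\]

\begin{proposition}\label{structure}
There is a field of quadratic forms $c$ such that
\begin{equation}\label{cJ}
u(p,p,p)=2p\cdot p^2+c(p)p,\qquad 4J\equiv\Lambda'-2\Lambda^2+2c .
\end{equation}
Moreover, if a covector field $\varphi$ along a geodesic satisfies $\varphi'=\varphi\circ\Lambda$, then the dual vector field $\xi$ satisfies
\begin{equation}\label{adjoint}
\nabla_p\xi=-\xi\cdot p,\qquad \xi''-\Lambda\xi'+J\xi\equiv0 .
\end{equation}
\end{proposition}
\begin{proof}
The Ricci identity for \eqref{DK} in the directions $p,\xi$, evaluated on $(p,p)$, is
\[
K\big(u(p,p,p)-p^2\cdot p-p\cdot p^2,\,\xi\big)+K\big(p^2\cdot\xi+\xi\cdot p^2-u(\xi,p,p)-J\xi,\,p\big)=K(t(p,\xi),p^2).
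\]
Applying \eqref{cyclic} to the right-hand side, we get
\[
K\big(u(p,p,p)-2p\cdot p^2,\,\xi\big)+K\big(2\xi\cdot p^2-u(\xi,p,p)-J\xi,\,p\big)=0 .
\]
Now \eqref{S} yields the first equation in \eqref{cJ}, together with
\begin{equation}\label{u1}
u(\xi,p,p)=2\xi\cdot p^2+c\,\xi-J\xi .
\end{equation}
Let $\sL\xi=p\cdot\xi$ and $\sR\xi=\xi\cdot p$, so that $\Lambda=\sL-\sR$. Flatness of $D-2L$ gives
\[
J\xi=2u(\xi,p,p)-2u(p,\xi,p)+2\sR\Lambda\xi-4\xi\cdot p^2+4\sL\sR\xi .
\]
With \eqref{u1} this becomes
\begin{equation}\label{u2}
2u(p,\xi,p)=(2c-3J+2\sR\Lambda+4\sL\sR)\xi .
\end{equation}
Next we polarise the first equation in \eqref{cJ}, and use \eqref{u1} and $u(p,p,\xi)=u(p,\xi,p)+\Lambda'\xi$. The result is $2u(p,\xi,p)\equiv(J+2\sL\sR+2\sL^2-\Lambda')\xi$. Comparison with \eqref{u2} gives the second equation in \eqref{cJ}.

For the last statement, $\nabla_p\varphi=-\varphi\circ\sR$ and $\sR$ is symmetric. So $\nabla_p\xi=-\sR\xi$, that is, $\xi'+\Lambda\xi=-2\sR\xi$. Differentiating and using \eqref{u2},
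\[
(\xi'+\Lambda\xi)'=(3J-2c-4\Lambda\sR)\xi=(3J-2c)\xi+2\Lambda(\xi'+\Lambda\xi).
\]
By \eqref{cJ} this is the second equation in \eqref{adjoint}.
\end{proof}

Along a trajectory of $\frac12|p|^2+V$ we have $\nabla_pp=-v$. With $q=p^2+v$, equation \eqref{cJ} gives
\[
D_pp=-q,\qquad D_pq=t(p,q)+c(p)p,
\]
and the initial value of $q$ is arbitrary. Hence a geodesic $\gamma(s)$, traversed with $\dot s^2=\nu(s)$, is a trajectory of some $V\in\cV$ whenever
\begin{equation}\label{speed}
\nu''+2c(\gamma')\nu=0 .
\end{equation}

\subsection{Integrals as $1$-forms}
Let $\cF$ be the space of $1$-forms $w$ for which
\begin{equation}\label{wK}
K(X,Y)=(D_Xw)(Y)+2w(X\cdot Y)
\end{equation}
belongs to $\cK$. Given $K$, we find such a $w$ by setting $w(\nabla V)=V_K$ on a basis of $\cV/\rr$. So $w(x)\in T^*_xM$ and $K\in\cK$ can be prescribed independently. Symmetry of $K$, together with \eqref{DK} and \eqref{cJ}, gives
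\begin{equation}\label{weq}
(D_Xw)(Y)-(D_Yw)(X)=-2w(t(X,Y)),\qquad w(p)''+2c\,w(p)=0,
\end{equation}
where the second equation holds along geodesics. The first is equivalent to $\d w=-3w\circ t$.

\section{The models}\label{model-sec}

\subsection{Frobenius algebras and space forms}
Let $g$ be a Riemannian metric of constant curvature $\kappa$; in dimension one, $\kappa$ is any given constant. We call a tensor $C$ a {\em Frobenius structure} if $g(C(X,Y),Z)$ is totally symmetric, $\nabla-C$ is flat, and
\begin{equation}\label{HF}
(\nabla_pC)(p,p)=C(p,C(p,p))+4\kappa|p|^2p .
\end{equation}
Flatness means that $\nabla C$ is totally symmetric and $R^\nabla(X,Y)=-[C_X,C_Y]$. Structures of this kind were related to abundant non-degenerate systems by Vollmer \cite{V1,V2}. We need them in closed form.

On $M(A,\chi)$ put $\kappa=-\|\chi\|^2$ and $\sn=\sigma_\chi+\kappa x$. The tangent space at $x$ is the orthogonal complement of the Lorentzian plane spanned by $x$ and $\sigma_\chi$. We have $\nabla_XY=\partial_XY+g(X,Y)\sn$ and $\theta(\sn^2)=\kappa$, so the curvature is $\kappa$. Define $C$ by
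\begin{equation}\label{Cdef}
XYx^{-1}=-C(X,Y)+g(X,Y)\sn .
\end{equation}
For $a,b\in A$, differentiating $u=\theta(bx^2)$ and $V=\theta(ax^{-2})$ twice gives
\begin{equation}\label{hess}
\Hess u=-\d u\circ C,\qquad \Hess V=3\,\d V\circ C+8(\chi(a)+\kappa V)g .
\end{equation}
We call these functions $u$ {\em affine}. At a given point $(u,\d u)$ is arbitrary, and so is $(V,\d V,\chi(a))$.

\begin{lemma}\label{Flemma}
The tensor \eqref{Cdef} is a Frobenius structure. Every Frobenius structure is locally of this form, with a prescribed point corresponding to $x=1$. Moreover, if $\Hess f=-\kappa fg$, $f(1)=1$, and $f^2$ is affine, then $f$ is the restriction of a character of $A$.
\end{lemma}
\begin{proof}
We have $g(C(X,Y),Z)=-\theta(XYZx^{-1})$, and $\nabla-C$ is flat by \eqref{hess}. Differentiating,
\[
g((\nabla_pC)(p,p),Z)=\theta(p^3Zx^{-2})+3\kappa|p|^2g(p,Z),
\]
which by \eqref{Cdef} is \eqref{HF}.

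Conversely, given $(g,C,\kappa)$ and a tangent space $Q$, put $A=\rr1\oplus Q\oplus\rr\sigma$ with
\[
XY=-C(X,Y)+g(X,Y)(\sigma+\kappa1),\qquad\sigma X=0,\qquad\sigma^2=-\kappa\sigma\qquad(X,Y\in Q).
\]
Let $\theta$ be the coefficient of $\sigma$ and $\chi$ the coefficient of $1$. The product is associative because $R^\nabla=-[C,C]$, and $\chi$ is a character. The structure on $M(A,\chi)$ has the given value at $1$. Since \eqref{HF} determines $\nabla C$ from $C$, the two structures are locally isomorphic.

The solutions of $\Hess f=-\kappa fg$ are the restrictions of the linear forms with $f(\sigma)=0$. At $x=1$, the equation $\Hess f^2=-\d(f^2)\circ C$ then says that $f(XY)=f(X)f(Y)$ for $X,Y\in Q$. So $f$ is a character.
\end{proof}

Along a trajectory of $V=\theta(ax^{-2})$ with energy $E$, an affine function satisfies $\ddot u=-\d u(C(p,p)+\nabla V)$. By \eqref{HF} and \eqref{hess} it follows that
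\begin{equation}\label{third}
\dddot u=-8(\chi(a)+\kappa E)\,\dot u .
\end{equation}

\subsection{Superintegrability of the models}
Consider a model. Let $\kappa=-\|\chi_0\|^2$ and $\kappa_j=\|\chi_j\|^2$ be the curvatures of $M_0$ and $M_j$, and let $C_0,C_j$ be their Frobenius structures. Write $\fa=TM_0$ and $\fn_j=TM_j$, and let $\Pi_j$ be the projection onto $\fn_j$. Put $\rho_j=-\d f_j/f_j$, $V_j=\theta_j(a_jx_j^{-2})$ and $\sigma_j=\sigma_{\chi_j}$.

Since $\sigma_ja=\chi_j(a)\sigma_j$, we have $\chi_k(\sigma_j)=0$ for $k\ne j$, and $\theta_0(\sigma_jx_0^{-2})=f_j^{-2}$. Also $\nabla f_j=\sigma_j-f_j\sn$. Hence, for $a\in A_0$ and $V=\theta_0(ax_0^{-2})$,
\begin{equation}\label{dVf}
\d V(\nabla f_j)=-2\chi_j(a)f_j^{-3}+2f_j(\chi_0(a)+\kappa V).
\end{equation}

\begin{lemma}\label{modelT}
The potentials of a model form a space of dimension $n+1$. They are the solutions of
\begin{equation}\label{TB}
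\Hess V(X,Y)=3\,\d V(T(X,Y))+V\,g(BX,Y),
\end{equation}
where $B=8\kappa$ on $\fa$, $B=2\kappa$ on $\fn_j$, and
\[
T|_{\fa\times\fa}=C_0,\qquad T|_{\fn_j\times\fn_j}=C_j,\qquad T(Y,\xi)=\rho_j(Y)\xi\quad(\xi\in\fn_j,\ Y\perp\fn_j).
\]
\end{lemma}
\begin{proof}
On a leaf of $\fa$ we have $V=\theta_0(ax_0^{-2})$ with $a=a_0+\sum V_k\sigma_k$, so \eqref{hess} gives \eqref{TB} on $\fa\times\fa$. The mixed components follow at once from the formulae for a warped product. For $\xi\in\fn_j$, equations \eqref{hess} and \eqref{dVf} give
\begin{align*}
\Hess V(\xi,\xi)-3\,\d V(C_j(\xi,\xi))&=\Big(\frac{2(\psi_j(a_j)+\kappa_jV_j)}{f_j^4}+\frac{\d V(\nabla f_j)}{f_j}\Big)|\xi|^2\\
&=\Big(\frac{2(\psi_j(a_j)-\chi_j(a_0))}{f_j^4}+2\kappa V\Big)|\xi|^2 .
\end{align*}
By \eqref{param} this is \eqref{TB}. Finally, the $1$-jet of $V$ at a point is arbitrary, and it determines the solution of \eqref{TB}.
\end{proof}

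\begin{proposition}\label{converse}
For a model and $0<V_0\in\cV$, the pair $(V_0g,V_0^{-1}\cV)$ is a semi-degenerate system.
\end{proposition}
\begin{proof}
Consider the trajectories of zero energy of $\frac12|p|^2+V$. For later use, we allow $\epsilon=\chi_0(a_0)$ to be non-zero at first. In the time $\tau$ given by $\dot\tau=1/(2f_j^2)$, the projection to $M_j$ is a trajectory of $V_j$, with some constant energy $E_j$. The projection to $M_0$ is a trajectory of zero energy for the parameter $a_0+\sum E_k\sigma_k$.

Fix $j$, write $f=f_j$, and put $\omega=\psi_j(a_j)+\kappa_jE_j$. Let $u_0$ and $u$ be affine functions on $M_0$ and $M_j$. By \eqref{third} and \eqref{dVf},
\[
\dddot u_0=-8\epsilon\dot u_0,\qquad \ddot f=2\omega f^{-3}-2\epsilon f,\qquad u_{\tau\tau}+8\omega u=m,
\]
where $m$ is constant on the trajectory. Therefore $U=fu$ satisfies
\begin{equation}\label{Lenz}
\ddot U=\tfrac14mf^{-3}-2\epsilon U .
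\end{equation}
Now let $\epsilon=0$, and allow $U=fu+\text{const}$. Then $f^3\ddot U$ is conserved. So is $h=\frac12(f^2)\,\ddot{}\,$, because $f^2$ is affine. It follows that $f(f\dot U)\,\dot{}-hU$ is conserved. Hence
\begin{equation}\label{integrals}
u_0\ddot u_0-\tfrac12\dot u_0^2\qquad\text{and}\qquad Uf(f\dot U)\,\dot{}-\tfrac12f^2\dot U^2-\tfrac12hU^2
\end{equation}
are conserved. By the equations of motion, each of these is a function $F(x,p;V)$ which is the sum of a quadratic form in $p$ and a term linear in $V$. So $F(x,p;V-HV_0)$ is a quadratic integral of $H=(\frac12|p|^2+V)/V_0$, and its Killing tensor does not depend on $V$.

Fix a point, and take $u_0$ and $U$ vanishing there. The values of the Killing tensors so obtained span $\sum_{j\geq0} S^2W_j$, where $W_0=\fa$ and $W_j=\fn_j\oplus\rr\rho_j$. Suppose that $X,Y$ satisfy the hypothesis of \eqref{S}. On each $W_j$ of dimension at least two, $(X,Y)$ is a multiple of $(q,-p)$. These spaces span, and they are linked through the $\rho_j$, so the multiples agree. Thus \eqref{S} holds, and the system is superintegrable by Lemma~\ref{Klemma}.

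The tensor $T$ of Lemma~\ref{modelT} has $t=\sum\rho_j\wedge\Pi_j$. The $\rho_j$ are distinct and non-zero, and $d_0+N\geq3$, so $t$ is not vectorial. A change of scale adds a vectorial term to $t$, see \eqref{change} below. So Lemma~\ref{NVlemma} completes the proof.
\end{proof}

\section{The torsion at a point}\label{point-sec}

In Sections~\ref{point-sec}--\ref{scale-sec} we consider an arbitrary semi-degenerate system. By Lemma~\ref{NVlemma}, $t$ is not vectorial.

Fix $x$. For $0\neq p\in T_xM$ put $H=T_xM/\rr p$ and $\cK_p=\{K\in\cK\mid Kp=0\}$. We regard $\Lambda_p$ as an endomorphism of $H$. By \eqref{cyclic} it is self-adjoint for every $K\in\cK_p$, so its generalised eigenspaces are $K$-orthogonal. For {\em generic} $p$, that is, for $p$ in a suitable Zariski open set, the Jordan type of $\Lambda_p$ is constant and \eqref{S} gives the following:
\begin{equation}\label{S1}
\cK_p\text{ has codimension }n\text{ in }\cK,\qquad \cK_pY=H^*\text{ for generic }Y\in H.
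\end{equation}

\begin{lemma}\label{comm}
For generic $p$, the endomorphisms of $H$ that are self-adjoint for all $K\in\cK_p$ form a commutative algebra.
\end{lemma}
\begin{proof}
The commutator $S$ of two of them satisfies $K(SY,Y)=0$. By \eqref{S1}, $SY=0$ for generic $Y$. So they commute, and their product is again self-adjoint.
\end{proof}

\begin{proposition}\label{semisimple}
For generic $p$, the operator $\Lambda_p$ is diagonalisable over $\CC$. An eigenvalue that depends linearly on $p$ is real.
\end{proposition}
\begin{proof}
Let $\lambda$ be an eigenvalue. Write $H=H^+\oplus H^-$, where $H^+$ is the real generalised eigenspace for $\lambda,\bar\lambda$, and $H^-$ is the sum of the others. Choose $Z,X\in T_xM$ representing the two components of a generic vector. Put $\cK'=\{K\in\cK_p\mid KZ=0\}$, and let $E\ni p,Z$ be the common kernel of $\cK'$. By \eqref{cyclic}, $t(E,E)\subset E$. By \eqref{S1}, $\cK'$ has codimension $n+\dim H^+$.

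Let $\tilde p\in E$ be close to $p$, with the corresponding splitting $\tilde H^+\oplus\tilde H^-$. Let $Z^+$ and $X^-$ be the indicated components of $Z$ and $X$; their sum is again generic. The space $\{K\in\cK_{\tilde p}\mid KZ^+=0\}$ contains $\cK'$ and has the same codimension, so it equals $\cK'$. On this space $KX^-$ is an arbitrary linear form on $\tilde H^-$. Hence $E/\rr\tilde p\subset\tilde H^+$. So $\lambda(\tilde p)$ and $\bar\lambda(\tilde p)$ are the only eigenvalues of $\Lambda_{\tilde p}$ on $E/\rr\tilde p$.

Taking traces, we see that $\alpha=\operatorname{Re}\lambda$ is a linear form on $E$. Put $t^0=t-\alpha\wedge\id$ on $E$, and $\Lambda^0_{\tilde p}=t^0(\tilde p,\cdot)$. The quadratic form $Q(\tilde p)=\tr(\Lambda^0_{\tilde p})^2/(\dim E-1)$ equals $-(\operatorname{Im}\lambda)^2$ near $p$. In an orthonormal basis of $E$, equation \eqref{cyclic} for $K=g$ reads $t^0_{ijk}+t^0_{jki}+t^0_{kij}=0$. Contracting with $t^0_{ijk}$ gives
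\begin{equation}\label{positive}
|t^0|^2=2(\dim E-1)\tr_gQ .
\end{equation}
If $\lambda$ is real, then $Q=0$ and so $t^0=0$. Thus $\Lambda_pZ\equiv\lambda Z$ for generic $Z\in H^+$, as required.

If $\lambda$ is not real, then $t^0\neq0$. By \eqref{positive}, $Q>0$ on an open subset of $E$; in particular $\lambda$ is not linear. The operator $(\Lambda^0_{\tilde p})^2-Q(\tilde p)$ on $E/\rr\tilde p$ is nilpotent near $p$, and hence for all $\tilde p$. Where $Q>0$ and $\tilde p$ is generic, it vanishes by the real case. So it vanishes identically, and $(\Lambda_p-\lambda)(\Lambda_p-\bar\lambda)Z\equiv0$.
\end{proof}

We now complexify. Let $\lambda_i(p)$ be the distinct eigenvalues, and $H_i\subset H$ the eigenspaces. Let $U_i\subset p^\perp=H^*$ be the dual eigenspaces.

\begin{proposition}\label{eigen}
Let $p$ be generic, and let $\alpha_i$ be the differential of $\lambda_i$ at $p$. Then $\ell\circ t=\alpha_i\wedge\ell$ for all $\ell\in U_i$.
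\end{proposition}
\begin{proof}
Let $X$ represent an element of $H_i$, so that $t(p,X)=\lambda_iX+b(X)p$. Extend $\ell$ to an eigencovector depending on $p$. Differentiating $\ell(p)=0$ and $\ell(t(p,X))=\lambda_i\ell(X)$ in a direction $Z$, we get
\[
\ell(t(Z,X))=\alpha_i(Z)\ell(X)+b(X)\ell(Z).
\]
Putting $Z=X$ shows that $b(X)=-\alpha_i(X)$. Let $\pi_i:T_xM\to H_i$ be the projection, and put $s_i=\pi_i\circ t-\alpha_i\wedge\pi_i$. We have shown that $s_i$ descends to $H$, and vanishes if one argument lies in $H_i$.

Now take generic $X\in H_j$, $Y\in H_k$ and $Z\in H_i$, where $j,k\neq i$. For $K\in\cK_p$ the terms $\alpha_l\wedge\pi_l$ drop out of \eqref{cyclic}, which becomes
\[
K(s_i(X,Y),Z)+K(s_j(Y,Z),X)+K(s_k(Z,X),Y)=0 .
\]
If $j=k$, the last two terms vanish. If $j\neq k$, then $KX$, $KY$ and $KZ$ can be prescribed independently. In both cases \eqref{S1} gives $s_i(X,Y)=0$.
\end{proof}

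For a linear form $\alpha$, put
\[
W_\alpha=\{\ell\in T_x^*M\mid\ell\circ t=\alpha\wedge\ell\}.
\]
We call $\alpha$ a {\em weight} if $\dim W_\alpha\ge2$. The weights are exactly the linear eigenvalues, and the corresponding eigenspace is $U_\alpha=W_\alpha\cap p^\perp$.

\begin{lemma}\label{curve}
If $\lambda_i$ is not linear, then $\dim U_i=1$. As $p$ varies, $U_i$ moves on an irreducible projective curve $\mathcal Y$ of degree at least two. All points of $\mathcal Y$ satisfy $\ell\wedge(\ell\circ t)=0$. For generic $p$, the points of $\mathcal Y\cap\PP(p^\perp)$ are the eigenspaces of distinct non-linear eigenvalues.
\end{lemma}
\begin{proof}
By Proposition~\ref{eigen}, $U_i\subset W_{\alpha_i}$. So $\dim U_i=1$, and $U_i=\CC\ell$ remains an eigenspace while $p$ moves in $\ker\ell$. The algebraic map $p\mapsto U_i$ is not constant, so it has rank one, and its image lies in a curve $\mathcal Y$. If $\mathcal Y$ were contained in some $\PP(W_\alpha)$, we would have $\lambda_i=\alpha$. This excludes a line: if $\ell_1$, $\ell_2$ and $\ell_1+\ell_2$ satisfy $\ell\wedge(\ell\circ t)=0$, then $\ell_1,\ell_2$ lie in a common $W_\alpha$. It also shows that only finitely many points of $\mathcal Y$ lie in weight spaces, which gives the last statement.
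\end{proof}

\section{The torsion along geodesics}\label{geod-sec}

Consider a geodesic with generic velocity $p$. By \eqref{DK}, if $Kp=0$ at one point, then $Kp=0$ and $K'=0$ along the geodesic. So the algebra in Lemma~\ref{comm} is parallel. It has finitely many idempotents, and hence the spaces $H_i$ and $U_i$ are parallel. We define
\[
\Delta_i=\lambda_i'-\lambda_i^2-2c,\qquad P_i(\zeta)=(\zeta-\lambda_i)^2-\Delta_i .
\]
By \eqref{cJ}, $J$ acts on $H_i$ by $r_i=\frac14(\Delta_i-\lambda_i^2)+c$. For a variation of geodesics with variation field $\xi$, we have $D_\xi p=\xi'+\Lambda\xi$ and $(\xi'+\Lambda\xi)'=-J\xi$. So in a parallel frame of $H_i$ the Jacobi equation is
\begin{equation}\label{Jacobi}
(y'+\lambda_iy)'+r_iy=0 .
\end{equation}
The ratio of two independent solutions has Schwarzian derivative
\begin{equation}\label{Schwarz}
\lambda_i'-\tfrac12\lambda_i^2+2r_i=\tfrac32\Delta_i+4c .
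\end{equation}

\begin{proposition}\label{Delta}
We have $\Delta_i'=4\lambda_i\Delta_i$. Hence each root $\zeta$ of $P_i$ satisfies $\zeta'=\zeta^2+2c$.
\end{proposition}
\begin{proof}
We omit the index $i$. Let $Y$ be a parallel section of $H_i$. Since $g\in\cK$, there is $w\in\cF$ with $w(p)=w(p)'=0$ and $w(Y)\neq0$ at a given point. By \eqref{weq}, $w(p)=0$ along the geodesic. Put $z=w(Y)$ and $z_1=z'+\lambda z$.

Vary the geodesic with $\xi\equiv yY$, where $y$ is any solution of \eqref{Jacobi}, and put $y_1=y'+\lambda y$. By \eqref{weq}, the variation of $w(p)$ is $\delta=zy_1+(z_1+\lambda z)y$, and it satisfies $\delta''+2c\delta=0$. We compute
\[
\delta'=2z_1y_1+\big(z_1'+(3r-2c)z\big)y .
\]
The coefficient of $y_1$ in $\delta''+2c\delta$ is $3(z_1'+rz)$, so $z_1'=-rz$. The coefficient of $y$ is then
\[
2z\big((r-c)'-2\lambda(r-c)+c\lambda\big)=\tfrac12z(\Delta'-4\lambda\Delta).
\]
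This proves the first claim, and the second follows for $\zeta=\lambda\pm\sqrt\Delta$.
\end{proof}

The next result relates different eigenvalues through the metric. Note that $P_i-P_j$ has degree one for $i\neq j$, so there is at most one common root.

\begin{proposition}\label{root}
Let $\ell_i\in U_i$ and $\ell_j\in U_j$, where $i\ne j$. If $g(\ell_i,\ell_j)\neq0$, then $P_i$ and $P_j$ have a common root along the geodesic. Whenever they have such a root $\zeta$,
\begin{equation}\label{Tzeta}
4g(T(\ell_i,\ell_j),p)+\zeta\,g(\ell_i,\ell_j)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Extend $\ell_i,\ell_j$ by parallel transport, and put $k=e^{\int(\lambda_i+\lambda_j)}g(\ell_i,\ell_j)$. Apply \eqref{adjoint} to $\varphi=e^{\int\lambda_j}\ell_j$, and contract with $\ell_i$. This gives
\[
k''-3\lambda_ik'+\big(\tfrac34(\lambda_i^2-\Delta_i)-c\big)k=0 .
\]
Where $k\neq0$ put $\zeta=2k'/k$. The equation becomes $\zeta'=\zeta^2+2c-\frac32P_i(\zeta)$. The same holds with $i$ and $j$ exchanged, so $P_i(\zeta)=P_j(\zeta)=:P$. Differentiating $P_i(\zeta)$ and using Proposition~\ref{Delta}, we get
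\[
P'=(5\lambda_i-\zeta)P .
\]
Likewise $P'=(5\lambda_j-\zeta)P$, and therefore $P=0$.

If $\zeta$ is a common root, it follows by continuity that $2k'=\zeta k$ everywhere; this is trivial if $k$ vanishes identically. By the first equation in \eqref{adjoint}, this is \eqref{Tzeta}.
\end{proof}

\section{Three-dimensional sections}\label{three-sec}

In this section we extend all data holomorphically to a complex neighbourhood of $x$. The identities obtained so far remain valid.

\subsection{The twistor surfaces}
Fix a generic $p$, indices $i\neq j$, and generic $Y\in H_i$, $Z\in H_j$. Let $E$ be the span of $p$, $Y$ and $Z$. By Proposition~\ref{eigen}, $t(E,E)\subset E$.

\begin{lemma}
The submanifold $\Sigma=\exp(E)$ is autoparallel for $D$.
\end{lemma}
\begin{proof}
For $\tilde p\in E$ near $p$, the space $E/\CC\tilde p$ is again spanned by two eigenvectors. The eigenspaces are parallel, so the parallel translates of $E$ along the geodesic with velocity $\tilde p$ are of the same kind as $E$. In particular they are closed under $t$. Hence $(D_{\tilde p}t)(E,E)\subset E$ and $R^D(E,\tilde p)\tilde p\subset E$, first for $\tilde p$ near $p$ and then for all $\tilde p\in E$. So $R^D$, restricted to $E$, is alternating modulo $E$. The first Bianchi identity now gives $R^D(E,E)E\subset E$.

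The same argument applies to the translates. Thus the parallel translates of $E$ along an open set of radial geodesics are closed under torsion and curvature. By analyticity this holds along all radial geodesics, and this is Cartan's criterion for $\exp(E)$ to be autoparallel.
\end{proof}

For $y\in\Sigma$, equation \eqref{cyclic} is one linear condition on symmetric forms on $T_y\Sigma$. It is non-trivial because $\lambda_i\ne\lambda_j$. The covectors $\ell$ for which $\ell\otimes\ell$ satisfies it form a conic
\[
\mathcal C_y=\{\ell\wedge(\ell\circ t)=0\}\subset\PP(T_y^*\Sigma).
\]
Let $\cF_\Sigma$ be the space of pull-backs to $\Sigma$ of the elements of $\cF$. They satisfy \eqref{weq}, so they are determined by their $1$-jets at $y$. If $w(y)=0$, then $Dw(y)$ is symmetric, and it satisfies \eqref{cyclic} because $\d(w\circ t)=0$. Conversely, by \eqref{S1} the restrictions of $\cK$ to $T_y\Sigma$ span at least five dimensions. So every such form occurs, and
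\[
\dim\cF_\Sigma=3+5=8 .
\]
For $\ell\in\mathcal C_y$, let $\Phi(y,\ell)\in\PP(\cF_\Sigma)$ be the class of the form with $w(y)=0$ and $Dw(y)=\ell\otimes\ell$.

We need two cases: the conics are smooth, or they are all pairs of lines. In either case, consider one irreducible component of the conic bundle, with smooth fibres $C_y$.

\begin{lemma}\label{twistor}
The map $\Phi$ has rank two. It is constant along the parallel transport of $\ell$ on geodesics with $\ell(\gamma')=0$. It embeds the curves $C_y$ in a smooth surface germ $S$.
\begin{enumerate}[(i)]
\item If $C_y$ is a conic, then $S$ is an open subset of a quadric in $\PP^3$, and the $C_y$ are plane sections.
\item If $C_y$ is a line, then $S$ is an open subset of $\PP^2$, the $C_y$ are lines, and $S\to\PP(\cF_\Sigma)$ is given by quadratic forms.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde p\in T_y\Sigma$ be near $p$, and let $\ell\in C_y$ vanish on $\tilde p$. By \eqref{S1} there is $K\in\cK_{\tilde p}$ that restricts to $\ell\otimes\ell$. Take the corresponding $w\in\cF$ with $w(y)=0$. Along the geodesic, $K$ is parallel, and $w=0$ by \eqref{wK}. So $\Phi$ is constant along it. By analytic continuation, $\d\Phi$ annihilates the horizontal lift of $\ker\ell$ at every point.

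Along any curve $(y(s),\ell(s))$ we have $\dot w(y)=-\ell(\dot y)\ell$. If $\dot y=0$, then $D\dot w(y)=\dot\ell\otimes\ell+\ell\otimes\dot\ell$. So $\Phi$ has rank two and embeds $C_y$. The image of a neighbourhood of $C_x$ is therefore a smooth surface. In it, $C_y$ has normal bundle $T_y\Sigma/\ker\ell$, of degree two or one respectively.

A smooth surface germ in projective space along a compact curve of positive self-intersection lies in an algebraic surface \cite[Proposition~5.4.3]{PP}. It is then open in a desingularisation. An algebraic neighbourhood of a smooth rational curve of self-intersection $e>0$ is isomorphic to a neighbourhood of a hyperplane section of a surface of degree $e$ in $\PP^{e+1}$ \cite[Proposition~3.3]{Lv}. This identifies $S$. In case (ii), the map to $\PP(\cF_\Sigma)$ is rational, since meromorphic functions near a line in $\PP^2$ are rational. It embeds lines as conics, so it is given by quadratic forms.
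\end{proof}

\subsection{Linearity of the eigenvalues}

\begin{proposition}\label{linear}
All eigenvalues $\lambda_i$ are weights.
\end{proposition}
\begin{proof}
Suppose that $\lambda_i$ is not linear. By Lemma~\ref{curve} there is $j\neq i$ with $U_j\in\mathcal Y$. Restriction to $E$ maps $\mathcal Y$ onto an irreducible curve in $\mathcal C_x$. This curve meets the line $p^\perp$ in two points and is not that line. So $\mathcal C_x$ is smooth.

By Lemma~\ref{twistor}(i), $y\mapsto C_y$ maps $\Sigma$ to the dual of $\PP^3$. Its differential sends $X$ to the normal field $\ell\mapsto\ell(X)$, so it is a local isomorphism. Along a geodesic, $C_y$ passes through two fixed points of $S$. So geodesics are mapped to lines. Therefore the ratio of two solutions of \eqref{Jacobi} is a projective parameter on the line, both for $i$ and for $j$. By \eqref{Schwarz}, $\Delta_i=\Delta_j$, and then Proposition~\ref{Delta} gives $\Delta_i=0$.

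So $\lambda_i$ is the only root of $P_i$, for every non-linear eigenvalue. By Proposition~\ref{root}, the eigencovectors of distinct non-linear eigenvalues are orthogonal. Take $p$ real. If $U_i$ is not real, this contradicts $g(\ell_i,\bar\ell_i)>0$. If $U_i$ is real, then moving $p$ in $\ker\ell_i$ moves $U_j$ through infinitely many points of $\mathcal Y$. So $\ell_i$ is orthogonal to $\mathcal Y$, which contradicts $g(\ell_i,\ell_i)>0$.
\end{proof}

The weights are real $1$-forms, and
\begin{equation}\label{sum}
p^\perp=\bigoplus_\alpha(W_\alpha\cap p^\perp),\qquad \sum_\alpha(\dim W_\alpha-1)=n-1 .
\end{equation}
There are at least two weights, since $t$ is not vectorial. We call distinct weights {\em adjacent} if their spaces are not orthogonal. The resulting graph is connected. Indeed, otherwise the $W_\alpha$ would lie in two non-zero orthogonal subspaces, and the direct sum in \eqref{sum} would have dimension at most $n-2$.

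If $\alpha$ and $\beta$ are adjacent, then $U_\alpha$ and $U_\beta$ are not orthogonal for generic $p$. By Proposition~\ref{root}, $P_\alpha$ and $P_\beta$ have a common root, which is a real rational function of $p$. So the quadratic form $\Delta_\alpha$ is a square. Thus for every weight there is a real $1$-form $\rho_\alpha$ with
\begin{equation}\label{rho}
\Delta_\alpha=\rho_\alpha^2,\qquad \rho_\alpha(p)'=2\alpha(p)\rho_\alpha(p).
\end{equation}
We call $\alpha\pm\rho_\alpha$ the {\em roots} of $\alpha$. Adjacent weights share a root.

\begin{proposition}\label{pair}
Let $E$ be formed from weights $\alpha\ne\beta$.
\begin{enumerate}[(i)]
\item On $E$, the forms $\rho_\alpha$ and $\rho_\beta$ are multiples of $\alpha-\beta$.
\item On $M$ we have $\rho_\alpha\in W_\alpha$ and $\d\rho_\alpha=0$.
\item If $\alpha$ and $\beta$ share a root $\zeta$, then $\d\zeta$ vanishes on $E$.
\end{enumerate}
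\end{proposition}
\begin{proof}
We restrict all forms to $\Sigma$. The conic $\mathcal C_y$ consists of the lines $\PP(W_\alpha)$ and $\PP(W_\beta)$, which meet at $\ell_0=\alpha-\beta$. Let $S_\alpha,S_\beta$ be the surfaces from Lemma~\ref{twistor}(ii), and let $\cF_\alpha,\cF_\beta\subset\cF_\Sigma$ be their linear spans. Each span has dimension at most six.

The tangent spaces to $S_\alpha$ along $C_y$ span a subspace of $\cF_\alpha$. It contains all $w$ with $w(y)=0$ and $Dw(y)\in S^2W_\alpha$, and its values at $y$ form $W_\alpha$. So this subspace has dimension at least five, and $\cF_\alpha+\cF_\beta=\cF_\Sigma$.

The map $y\mapsto\Phi(y,\ell_0)$ has rank one. Its image is a curve $\Gamma\subset S_\alpha\cap S_\beta$ transverse to the $C_y$. A coordinate on $\Gamma$ gives a function $z$ on $\Sigma$, with $\d z$ proportional to $\ell_0$. Suppose that $\Gamma$ is not a line in the plane $S_\alpha$. Then it lies on at most one conic, so its span has codimension at most one in $\cF_\alpha$. This gives $\dim\cF_\Sigma\le7$, a contradiction. So $\Gamma$ is a line in both planes. Let $s_\alpha(z)$ and $s_\beta(z)$ be projective parameters on these two lines.

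The submersion $y\mapsto C_y$ maps geodesics into lines of the plane dual to $S_\alpha$, that is, into pencils. Such a pencil is parametrised projectively by its intersection with $\Gamma$. Hence $s_\alpha(z)$ is a ratio of solutions of \eqref{Jacobi} for $\alpha$, and similarly for $\beta$. By \eqref{Schwarz} and the chain rule,
\begin{equation}\label{psi}
\rho_\alpha^2-\rho_\beta^2=\phi(z)\,\d z^2,
\end{equation}
where $\frac32\phi$ is the difference of the Schwarzian derivatives of $s_\alpha$ and $s_\beta$.

If $\phi=0$, then $\rho_\alpha=\rho_\beta=0$ on $\Sigma$ by Proposition~\ref{Delta}. Otherwise, factorising \eqref{psi} gives $\rho_\alpha=b_\alpha\d z$ and $\rho_\beta=b_\beta\d z$. This proves (i). If neither coefficient vanishes, then $\d\log(b_\alpha/b_\beta)=2\ell_0$ by \eqref{rho}, so their ratio is a non-constant function of $z$. In all cases \eqref{psi} shows that $b_\alpha$ is a function of $z$.

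Thus the $2$-forms $\d\rho_\alpha$ and $\rho_\alpha\circ t-\alpha\wedge\rho_\alpha$ vanish on $E$. For fixed $p$ and $\alpha$, the spaces $E$ span $T_xM$ as $\beta$, $Y$ and $Z$ vary. So both forms are annihilated by a generic $p$, which proves (ii).

In case (iii) we have $\d\alpha=\d\zeta=\d\beta$ by (ii). Also $\phi\neq0$, since $\ell_0=\pm\rho_\alpha\pm\rho_\beta$. If $\dim\cF_\alpha=6$, then $\Gamma$ is a smooth conic in $\PP(\cF_\Sigma)$, parametrised projectively by both $s_\alpha$ and $s_\beta$. This would give $\phi=0$. So $\dim\cF_\alpha=5$, and the values of $\cF_\alpha$ at each point form $W_\alpha$. Hence $\d w=-3\alpha\wedge w$ for $w\in\cF_\alpha$. It follows that $\d\alpha\wedge W_\alpha=0$ on $\Sigma$. Similarly $\d\beta\wedge W_\beta=0$, and so $\d\zeta=0$ on $\Sigma$.
\end{proof}

\section{The distinguished scale}\label{scale-sec}

\subsection{The common root}

\begin{proposition}\label{star}
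All weights have a root $\zeta$ in common, and $\d\zeta=0$.
\end{proposition}
\begin{proof}
Let $\alpha$ be a weight with $\rho=\rho_\alpha\ne0$, and let $\mathcal W$ be the set of weights $\beta$ with $\rho\in W_\beta$. We first show:
\begin{equation}\label{claim}
\text{if }\alpha\text{ shares a root }\zeta\text{ with }\beta\notin\mathcal W,\text{ then }\zeta\in\mathcal W\text{ and }\rho_\zeta=0 .
\end{equation}
By Proposition~\ref{pair}(ii), both $\rho$ and $\rho_\beta$ lie in $W_\zeta$. They are independent, since $\beta\notin\mathcal W$. So $\zeta$ is a weight, and it lies in $\mathcal W$. The covector $\rho_\zeta(p)\rho-\rho(p)\rho_\zeta$ lies in $U_\zeta$, and it vanishes on $H_\zeta$ by Proposition~\ref{pair}(i). Hence $\rho_\zeta\wedge\rho=0$. Likewise $\rho_\zeta\wedge\rho_\beta=0$, and \eqref{claim} follows.

The weights in $\mathcal W$ are mutually adjacent, so any two of them share a root. A weight has at most two roots and is determined by them. So there are two possibilities. Either the weights in $\mathcal W$ have a common root, or $\mathcal W$ is a {\em triangle}: it consists of three weights $\alpha_1,\alpha_2,\alpha_3$ with three distinct shared roots $\zeta_{12}=\alpha_1+\alpha_2-\alpha_3$, $\zeta_{13}$ and $\zeta_{23}$. In the first case, \eqref{claim} shows that $\alpha$ shares only one of its roots with other weights. If this holds for all $\alpha$, connectedness of the graph gives a common root. It is closed by Proposition~\ref{pair}(iii).

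It remains to exclude a triangle. In that case the differences $\alpha_l-\alpha_m$ and the forms $\rho_{\alpha_m}$ are non-zero multiples of $\rho$. By \eqref{claim} and connectedness, there are no other weights. So by \eqref{sum}, $T^*M/\rr\rho=\bigoplus W_{\alpha_m}/\rr\rho$. Let $\ker\rho=Q_1\oplus Q_2\oplus Q_3$ be the dual decomposition, and let $e=\rho/|\rho|$. For $X\in Q_l$ we have $t(e,X)=\alpha_l(e)X-\alpha(X)e$, and $t=\alpha\wedge\id$ on $\ker\rho$. So \eqref{cyclic} for $g$ shows that the $Q_m$ are mutually orthogonal. Therefore
\[
g(\ell_l,\ell_m)=\ell_l(e)\ell_m(e)\qquad\text{for }\ell_l\in W_{\alpha_l},\ \ell_m\in W_{\alpha_m},\ l\neq m.
\]
Put $\eta=\frac14(\alpha_1+\alpha_2+\alpha_3)$. For parallel eigencovectors along a generic geodesic, the equation $2k'=\zeta_{lm}k$ from Proposition~\ref{root} says that each of these three products has logarithmic derivative $-2\eta(p)$. Hence $\ell_m(e)'=-\eta(p)\ell_m(e)$ for all $m$. This means that $D_pe+\eta(p)e$ is a multiple of $p$, for all $p$.

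So a suitable multiple of $e$ is a geodesic vector field, which we now call $p$, and $D_\xi p\equiv s\xi$ for a function $s$. The Jacobi equation gives $s'+s^2-s\Lambda+J\equiv0$. By continuity, $J$ still acts on $W_{\alpha_m}\cap p^\perp$ by $r_m$. So
\[
P_m(-2s)=4s'+8s^2+4c\qquad\text{for }m=1,2,3 .
\]
The only zero of $P_l-P_m$ is $\zeta_{lm}(p)$, and hence $\zeta_{12}(p)=\zeta_{13}(p)=-2s$. But $\zeta_{12}-\zeta_{13}$ is a non-zero multiple of $\rho$, which is a contradiction.
\end{proof}

\subsection{Change of scale}
Let $\hat g=\Omega^2g$ and $\hat\cV=\Omega^{-2}\cV$. The new potentials satisfy an equation of the form \eqref{TB}, and we define $\hat t$ and $\hat D$ by \eqref{defs}. If $\d\log\Omega=\frac34\zeta$, the usual transformation laws give
\begin{equation}\label{change}
\begin{gathered}
\hat T(X,Y)=T(X,Y)-\tfrac34\big(\zeta(X)Y+\zeta(Y)X\big)+\tfrac14g(X,Y)\zeta,\\
\hat t=t-\zeta\wedge\id,\qquad \hat D_XY=D_XY+\tfrac32\zeta(X)Y+\tfrac12\zeta(Y)X .
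\end{gathered}
\end{equation}
We take for $\zeta$ the common root, and choose signs so that $\rho_\alpha=\alpha-\zeta$. The weights of $\hat t$ are the $\rho_\alpha$. We denote the non-zero ones by $\rho_1,\dots,\rho_N$.

\begin{proposition}\label{scale}
In this scale, with the hats omitted, the following hold.
\begin{enumerate}[(i)]
\item The connection $D$ is flat, and
\begin{align}
R^\nabla(X,Y)Z&=3[L_X,L_Y]Z+\tfrac12\big(g(Y,Z)BX-g(X,Z)BY\big),\label{curv}\\
u(p,p,p)&=2p\cdot p^2+\tfrac12|p|^2Bp.\label{cubic}
\end{align}
\item We have $D\rho_j=2\rho_j\otimes\rho_j$. Thus $\rho_j=-\d\log f_j$, where $D\,\d(f_j^2)=0$.
\item There is an orthogonal splitting $TM=\fa\oplus\fn_1\oplus\dots\oplus\fn_N$ with $t=\sum\rho_j\wedge\Pi_j$. Each $\fn_j$ is $D$-parallel, $W_0=\fa$ contains every $\rho_j$, and $W_{\rho_j}=\fn_j\oplus\rr\rho_j$.
\item For distinct weights $\alpha,\beta$ there are linear forms $b,b'$ such that $T(X,Y)=b(X)Y+b'(Y)X$ for all $X\in W_\alpha$, $Y\in W_\beta$.
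\end{enumerate}
\end{proposition}
\begin{proof}
(i) Since $\d\zeta=0$, we have $\hat J\equiv J-\frac12\zeta'+\frac12\zeta\Lambda+\frac14\zeta^2$. This vanishes by Proposition~\ref{Delta}, because $\zeta$ is a root of every $P_\alpha$. So $R^{\hat D}(\xi,p)p=\omega(p,\xi)p$ for a $2$-form $\omega$, and hence
\[
R^{\hat D}(X,Y)Z=\omega(Z,X)Y-\omega(Z,Y)X+\Psi(X,Y,Z)
\]
with $\Psi$ alternating. The metric dual of $\hat D$ is the torsion-free connection $\hat\nabla+\hat T$. Its Bianchi identity says that the cyclic sum of $g(\Psi(X,Y,X'),Z)$ over $X,Y,Z$ vanishes. Then $g(\Psi(X,Y,Z),X')$ is alternating in all four arguments, and so it is zero. Finally, the trace of $R^{\hat D}$ is $-2\omega$. It vanishes, since $\tr R^D=\frac13\tr R^{\nabla-3L}=0$ and $\d\zeta=0$. So $\hat D$ is flat.

In the new scale the gradients satisfy $\nabla_Xv=3X\cdot v+VBX$. Comparing the Ricci identity for this equation with the flatness of $\nabla-L$ gives \eqref{curv}.

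By Proposition~\ref{Delta}, $\nu=e^{-\int\zeta}$ solves \eqref{speed}. It gives a trajectory, which has zero energy after we add a constant to $V$. Its time in the new scale has differential $\Omega^2\nu^{-1/2}\d s$. This is a constant multiple of $e^{2\int\zeta}\d s$, so the new time is an affine parameter for $\hat D$. Along this trajectory we therefore have $v=-p^2$ and $V=-\frac12|p|^2$ in the new scale. Differentiating the first equation gives \eqref{cubic}.

(ii) By Proposition~\ref{pair}(ii), $\rho_j\circ\hat t=0$ and $\d\rho_j=0$. So $\hat D\rho_j$ is symmetric, and it is determined by \eqref{rho} and \eqref{change}.

(iii) We now omit the hats. The eigenspaces are parallel along generic geodesics, and this property is unaffected by \eqref{change}. So for a weight $\alpha$, the bilinear map $(X,\ell)\mapsto D_X\ell \bmod W_\alpha$ vanishes when $\ell(X)=0$. It is therefore $\ell(X)$ times a fixed covector. Each weight space contains some $\rho_j$, so by (ii) this covector is zero. Thus $W_0$ and the $W_{\rho_j}$ are parallel; if $\dim W_0=1$ this follows directly from (ii).

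By \eqref{sum}, $T^*M/W_0=\bigoplus W_{\rho_j}/\rr\rho_j$. Let $\bigoplus\fn_j$ be the dual decomposition of $W_0^\perp$. The $\fn_j$ are parallel, $t$ takes values in their sum, and $t(X,\xi)=\rho_j(X)\xi$ for $\xi\in\fn_j$. Now \eqref{cyclic} for $g$ shows that the $\fn_j$ are mutually orthogonal, and that $t(\fa,\fa)=0$.

(iv) By \eqref{Tzeta} and \eqref{change}, $T(X,Y)$ is orthogonal to every $p$ orthogonal to $X$ and $Y$. So it is a combination of $X$ and $Y$. The coefficients are regular off the set $X\wedge Y=0$, which has codimension at least two in $W_\alpha\times W_\beta$. Hence they are polynomial, and (iv) follows by homogeneity.
\end{proof}

\subsection{The warped product}
We remain in the distinguished scale. Fix $j$, and write $\rho_j=\lambda e$ with $|e|=1$.

\begin{lemma}\label{products}
For $\xi\in\fn_j$, $Y\perp\fn_j$ and any $X$,
\[
Y\cdot\xi=\rho_j(Y)\xi,\qquad\xi\cdot Y=0,\qquad g(\nabla_X\xi,Y)=g(X\cdot\xi,Y)=g(X,\xi)\rho_j(Y).
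\]
Moreover, there is a function $\mu$ with $T(e,X)=\mu X+\lambda g(e,X)e$ for $X\in\fa$.
\end{lemma}
\begin{proof}
There is a weight $\beta\neq\rho_j$ with $\fa\subset W_\beta$: take $\beta=0$ if $\dim\fa\geq2$, and any other weight if $\dim\fa=1$. Apply Proposition~\ref{scale}(iv) to $\rho_j$ and $\beta$, and put $\mu=b(e)$, $\mu_1=b'(e)$. Then $T(e,e)=(\mu+\mu_1)e$. Since $t$ takes values orthogonal to $e$, we have $g(T(X,e),e)=g(T(e,e),X)$. So $b$ and $b'$ vanish on $e^\perp$, and
\begin{equation}\label{Te}
T(e,X)=\mu X+\mu_1g(e,X)e,\qquad T(\xi,X)=\mu_1g(e,X)\xi\qquad(X\in W_\beta).
\end{equation}
Next apply (iv) to $\rho_j$ and $\rho_k$. Since $T(\xi,\rho_k)$ is a multiple of $\xi$, so is $T(\xi,\eta)$ for $\eta\in\fn_k$. By symmetry it is also a multiple of $\eta$, so it vanishes. Thus the second formula in \eqref{Te} holds for all $X\perp\fn_j$. By \eqref{defs}, and since $\fn_j$ is $D$-parallel,
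\begin{equation}\label{prod1}
\begin{gathered}
Y\cdot\xi=\mu_1g(e,Y)\xi,\qquad \xi\cdot Y=(\mu_1-\lambda)g(e,Y)\xi,\\
g(\nabla_X\xi,Y)=g(X\cdot\xi,Y)=\mu_1g(X,\xi)g(e,Y).
\end{gathered}
\end{equation}
It remains to prove that $\mu_1=\lambda$.

By Proposition~\ref{scale}(ii), $\nabla_Xe$ is the component of $-T(X,e)$ orthogonal to $e$. Let $Z\in W_\beta$ be a unit vector orthogonal to $e$, and let $|\xi|=1$. Then $\nabla_ee=0$, $\nabla_Ze=-\mu Z$ and $\nabla_\xi e=-\mu_1\xi$. By \eqref{prod1}, $\fn_j$ is umbilic with mean curvature vector $\mu_1e$, and $\fn_j^\perp$ is totally geodesic. So the sectional curvatures of the planes $\xi\wedge e$ and $\xi\wedge Z$ are $e(\mu_1)-\mu_1^2$ and $-\mu\mu_1$. On the other hand, \eqref{curv} gives the value $3\mu(\mu_1-\lambda)+\frac12g(B\xi,\xi)$ for both. Hence
\[
e(\mu_1)=(\mu_1-\mu)\mu_1 .
\]
Now extend $\xi$ so that $[\xi,e]=0$. Then
\[
D_ee=-(\mu+\mu_1)e,\qquad D_\xi e=-(2\mu_1-\lambda)\xi,\qquad D_e\xi=-2\mu_1\xi .
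\]
The equation $R^D(\xi,e)e=0$ gives $e(2\mu_1-\lambda)=(\mu_1-\mu)(2\mu_1-\lambda)$. Therefore $e(\lambda)=(\mu_1-\mu)\lambda$. But $D\rho_j=2\rho_j\otimes\rho_j$ gives $e(\lambda)=(2\lambda-\mu-\mu_1)\lambda$. So $\mu_1=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
The first statement is Proposition~\ref{converse}. For the second, Lemma~\ref{products} shows that each $\fn_j^\perp$ is totally geodesic, and that $\fn_j$ is umbilic with mean curvature vector $-\nabla\log f_j\in\fa$. By the standard characterisation of multiply warped products \cite{No}, locally
\[
M=M_0\times\dots\times M_N,\qquad g=g_0+4\sum f_j^2g_j .
\]
We normalise $f_j=1$ at a base point.

For $X,Y\in\fa$ and $\xi,\eta\in\fn_j$ write $X\cdot Y=C_0(X,Y)$ and $\xi\cdot\eta=C_j(\xi,\eta)+g(\xi,\eta)\rho_j$. These tensors take values in $\fa$ and $\fn_j$. They are totally symmetric, since $t$ vanishes on $\fa\times\fa$ and on $\fn_j\times\fn_j$. For fields lifted from the factors,
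\begin{gather*}
D_XY=\nabla^0_XY-C_0(X,Y),\qquad D_\xi\eta=\nabla^j_\xi\eta-C_j(\xi,\eta),\\
D_\xi X=-\rho_j(X)\xi,\qquad D_X\xi=-2\rho_j(X)\xi,
\end{gather*}
and $D$ vanishes on fields from different fibres. The vanishing of the mixed components of $R^D$ shows that each of $C_0,\dots,C_N$ is a tensor on its own factor. The remaining components show that the connections $\nabla^j-C_j$ are flat.

By Proposition~\ref{scale}(ii) and Lemma~\ref{products}, $\Hess f_j=-\kappa f_jg_0$ on $M_0$, where $\kappa=-\lambda\mu$. So for $X\in\fa$ and unit $\xi\in\fn_j$ we have $R^\nabla(X,\xi)\xi=\kappa X$ and $R^\nabla(\xi,e)e=\kappa\xi$. By \eqref{curv}, these equal $-3\kappa X+\frac12BX$ and $\frac12B\xi$. Hence
\[
B=8\kappa\ \text{ on }\fa,\qquad B=2\kappa\ \text{ on }\fn_j ,
\]
and $\kappa$ does not depend on $j$. Put $\kappa_j=|\d f_j|^2+\kappa f_j^2=f_j^2(\lambda^2+\kappa)$.

The curvature of each factor is $-[C_j,C_j]$. So \eqref{curv} and the Gauss equation show that $g_0$ and $g_j$ have sectional curvature $\kappa$ and $\kappa_j$. Next, \eqref{cubic} for $p\in\fa$ is \eqref{HF} for $C_0$ and $\kappa$. For $p=\xi\in\fn_j$, its $\fn_j$-component is
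\[
(D_\xi C_j)(\xi,\xi)=2C_j(\xi,C_j(\xi,\xi))+(\lambda^2+\kappa)|\xi|^2\xi ,
\]
which is \eqref{HF} for $C_j$ and $\kappa_j$. In particular $\kappa_j$ is a function on $M_j$. It is also a function on $M_0$, so it is constant. As $\d\kappa_j=f_j^2\d\kappa$, so is $\kappa$.

Thus each factor carries a Frobenius structure. By Lemma~\ref{Flemma}, locally $M_0=M(A_0,\chi_0)$ and $M_j=M(A_j,\psi_j)$, and $f_j$ is a character $\chi_j$ of $A_0$. The characters $\chi_0,\dots,\chi_N$ are distinct, because the $\rho_j$ are distinct and non-zero. Moreover
\[
\|\chi_j\|^2=|\d f_j|^2+\kappa f_j^2=\kappa_j=-\|\psi_j\|^2 .
\]
There are at least two weights, so \eqref{data} holds. Finally, $T$ and $B$ are the tensors of Lemma~\ref{modelT}, so $\hat\cV$ is the space of potentials of the model. The original metric is $V_0\hat g$ with $V_0=\Omega^{-2}\in\hat\cV$.
\end{proof}

\section{Consequences of the classification}\label{conseq-sec}

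\subsection{The list of systems}
For $k\geq0$ let $\mathbb L_k=\rr1\oplus\rr^k\oplus\rr s$, with $XY=\langle X,Y\rangle s$ and $sX=s^2=0$ for $X,Y\in\rr^k$.

\begin{lemma}\label{list}
After replacing $\theta$ by $\theta(b^2\,\cdot)$ for a unit $b$, a Lorentzian Frobenius algebra is a product $\mathbb L\times\rr^m$. On $\rr^m$, the form $\theta$ is the sum of the coordinates. The pair $(\mathbb L,\theta)$ is $(\rr,-\id)$, or $(\CC,\operatorname{Re})$, or $\mathbb L_k$ with $\theta$ the coefficient of $s$.
\end{lemma}
\begin{proof}
The algebra is an orthogonal product of local algebras, all but one of which are positive definite. Multiplication operators are self-adjoint, so a definite factor is $\rr$. A factor with residue field $\CC$ has split signature, so it is $\CC$. In the remaining case the maximal ideal $\mathfrak m$ is non-zero, and the socle $\mathfrak m^\perp=\rr s$ is a null line. The quotient $\mathfrak m/\rr s$ is positive definite, so nilpotent self-adjoint operators on it vanish. Hence $\mathfrak m^2\subset\rr s$, and the factor is $\mathbb L_k$. Finally, two admissible forms $\theta$ differ by a unit, and a unit in a local factor is a square up to sign.
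\end{proof}

For example, \eqref{KC} has $N=1$, $A_0=\rr^{n+1}$ and $A_1=\mathbb L_0\times\rr$, with $\|\chi_1\|^2=-1$. Taking $A_1=\CC\times\rr$ instead gives the Kepler--Coulomb system on the sphere.

\begin{proof}[Proof of Corollary~\ref{cor1}]
The substitution in Lemma~\ref{list}, applied to $A_0$, only rescales $g$ and the $g_j$ by constants. So we may take $\theta_0$ in normal form, and each $\theta_j$ a positive multiple of its normal form. If $\|\psi_j\|^2\neq0$, this multiple is fixed by \eqref{data}. Otherwise $\psi_j$ is the character of $\mathbb L_k$, and the multiple is removed by a dilation of $\mathbb L_k$ and a substitution on $\rr^m$. An algebra has finitely many characters, so the list is finite.

(i) A Killing tensor in $\cK$ is determined by its value at a point. By \eqref{cyclic}, this value lies in $S^2\fa+\sum S^2(\fn_j\oplus\rr\rho_j)$. By the proof of Proposition~\ref{converse}, all such values occur.

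(ii) The curvature operator of \eqref{model} is diagonal on planes adapted to the product. Since $g(\d f_j,\d f_k)=\delta_{jk}\kappa_j-\kappa f_jf_k$, planes in $\fn_j$ have curvature $\kappa-3\kappa_j/(4f_j^2)$, and all other adapted planes have curvature $\kappa$. So the curvature is constant unless some $j\geq 1$ has $d_j\ge2$ and $\kappa_j\neq0$. In that case take orthonormal adapted vectors $e_1,e_2\in\fn_j$, $e_3\in\fa$ and $e_4\perp\fn_j$. The sectional curvatures satisfy $k_{12}+k_{34}\neq k_{13}+k_{24}$, so the Weyl tensor is non-zero.

If $n=3$, then \eqref{data} forces $d_j=1$ for all $j\geq1$. If $n\geq4$, take $N=1$, $A_0=\rr^4$ and $A_1=\rr^n$, with $\|\chi_1\|^2=1$.
\end{proof}

\subsection{Quartic extensions}

\begin{proof}[Proof of Theorem~\ref{theo2}]
We use the notation from the proof of Proposition~\ref{converse}, with $\epsilon$ arbitrary and $U=fu$. The quadratic functions
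\[
u_0\ddot u_0-\tfrac12\dot u_0^2+4\epsilon u_0^2,\qquad uu_{\tau\tau}-\tfrac12u_\tau^2+4\omega u^2,\qquad E_j
\]
are conserved at zero energy. On each factor their Killing tensors take all values at a point, so by Lemma~\ref{Klemma} they make that factor superintegrable for generic parameters. Hence on the level of zero energy they have rank $2n-2-N$. The common kernel of their differentials is spanned by the Hamiltonian vector fields of the energy and of the $E_j$.

For each $j$, choose a non-constant affine function $u$ on $M_j$, and put
\[
G_j=32\omega(\dot U^2+2\epsilon U^2)-8m(\dot U\dot f+2\epsilon Uf)-m^2f^{-2}.
\]
By \eqref{Lenz} and the equation for $\ddot f$, we have $\dot G_j=0$. The flow of $E_k$ preserves $G_j$ for $k\neq j$. For $\epsilon=0$, the derivative of $G_j$ along the flow of $E_j$ is a non-zero multiple of
\[
\big(4\omega u_\tau/f-\dot fu_{\tau\tau}\big)\big(\dot fu_\tau+u_{\tau\tau}/(2f)\big),
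\]
which is not identically zero. So for generic parameters the $G_j$ raise the rank to $2n-2$.

Finally we replace $V$ by $V-HV_0$, as before. Then $\omega$ and $m$ are quadratic in the momenta, and $G_j$ has degree at most four. Together with $H$ this gives $2n-1$ functionally independent integrals.
\end{proof}

\end{document}
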